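\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Lop}{\mathscr L}
\newcommand{\Cv}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathsf s}
\newcommand{\e}{\mathsf e}
\newcommand{\bv}{\bar v}

\title{Optimal Gaussian bounds for Kolmogorov equations\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fundamental solution of a Kolmogorov operator with measurable coefficients is shown to lie between the two Gaussian kernels given by its ellipticity constants, up to correction factors. Without lower order terms the corrections are polynomial, and we compute their optimal powers. We also characterize the drift matrices for which Gaussian bounds hold for all times.
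\end{abstract}

\noindent\textbf{Keywords}: Kolmogorov equations, fundamental solution, Aronson estimates, sharp constants, Gaussian bridges.

\section{Introduction}

This paper deals with the fundamental solution $\Gamma(t,x;T,y)$ of the backward Kolmogorov operator
\begin{equation}\label{PDE}
\Lop u:=\frac12\sum_{i,j=1}^{m_0}\partial_{x_i}(a_{ij}\partial_{x_j}u)
+\sum_{i=1}^{m_0}\big(\partial_{x_i}(a_iu)+b_i\partial_{x_i}u\big)+cu+\langle Bx,Du\rangle+\partial_tu
\end{equation}
on $\R\times\R^d$, where $m_0\le d$ and $D$ is the gradient in $\R^d$. Two hypotheses are in force throughout.

\begin{assumption}\label{assA}
The symmetric matrix $A=(a_{ij})$, the vectors $a=(a_i)$, $b=(b_i)$ and the scalar $c$ are real measurable functions of $(t,x)$. For some $0<\lambda\le\Lambda$ and $M\ge0$,
\[
\lambda\,\Id\le A\le\Lambda\,\Id,\qquad |a|,|b|\le M,\qquad |c|\le M^2 .
\]
\end{assumption}

\begin{assumption}\label{assB}
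There are integers $m_0\ge\dots\ge m_\nu\ge1$ with sum $d$, and $(m_j\times m_{j-1})$-matrices $B_j$ of rank $m_j$, such that the constant real matrix $B$ is
\[
B=\begin{pmatrix}
*&*&\cdots&*&*\\ B_1&*&\cdots&*&*\\ 0&B_2&\cdots&*&*\\ \vdots&\vdots&\ddots&\vdots&\vdots\\ 0&0&\cdots&B_\nu&*
\end{pmatrix}.
\]
No condition is imposed on the $*$-blocks.
\end{assumption}

Let $\sigma$ consist of the first $m_0$ columns of the $d\times d$ identity matrix. We write $S[\xi]:=\langle S\xi,\xi\rangle$ and set
\[
\Cv(t):=\int_0^te^{sB}\sigma\sigma^*e^{sB^*}ds,\qquad
V=V(t,x;T,y):=\Cv(T-t)^{-1}\big[y-e^{(T-t)B}x\big].
\]
For $A=\mu\,\Id$ and $M=0$ the fundamental solution is
\[
\Gamma^\mu=\big((2\pi\mu)^d\det\Cv(T-t)\big)^{-1/2}e^{-V/2\mu}.
\]
Lanconelli, Pascucci and Polidoro \cite[Theorem 1.3]{LPP} obtained
\begin{equation}\label{old}
C^-\Gamma^{\lambda^-}\le\Gamma\le C^+\Gamma^{\lambda^+}
\end{equation}
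on bounded time intervals, with unspecified $\lambda^\pm$. They take the existence of $\Gamma$ and an invariant Harnack inequality as given. Our first result is the optimal form of \eqref{old}, and it needs neither assumption. Let $Q:=\sum_j(2j+1)m_j$, let $\ell$ be the number of indices $j$ with $m_j=m_0$, and put
\[
\gamma^+:=\frac{Q-\ell^2}{2}\Big(1-\sqrt{\lambda/\Lambda}\Big),\qquad
\gamma^-:=\frac{Q-\ell^2}{2}\Big(\sqrt{\Lambda/\lambda}-1\Big).
\]
Note that $Q\ge m_0\ell^2$, and that $Q=\ell^2$ exactly when $m_0=1$.

\begin{theorem}\label{main}
Let $T_0>0$. There is a constant $C$, depending only on $\lambda,\Lambda,M,B,T_0$, with the following properties.
\begin{itemize}
\item[i)] For $0<T-t\le T_0$ and almost all $x,y\in\R^d$,
\begin{equation}\label{new}
C^{-1}(1+V)^{-\gamma^-}e^{-CM\sqrt{(T-t)V}}\,\Gamma^{\lambda}\le\Gamma\le
C(1+V)^{\gamma^+}e^{CM\sqrt{(T-t)V}}\,\Gamma^{\Lambda}.
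\end{equation}
\item[ii)] Both powers are attained. For every sufficiently small $T>0$ and every $V_0\ge1$ there are a point $y$ with $V(0,0;T,y)=V_0$ and two operators with $M=0$ whose fundamental solutions, between the times $0$ and $T$, satisfy
\[
\Gamma_1\le CV^{-\gamma^-}\Gamma^\lambda,\qquad \Gamma_2\ge C^{-1}V^{\gamma^+}\Gamma^\Lambda
\qquad\text{a.e. near }(0,y).
\]
\end{itemize}
\end{theorem}

In particular \eqref{old} holds for every $\lambda^-<\lambda$ and every $\lambda^+>\Lambda$. The second result says when the bound on $T-t$ can be dropped. The relevant condition is
\begin{equation}\label{spec}
\text{the real parts of the eigenvalues of $B$ are all negative, all zero, or all positive.}
\end{equation}

\begin{theorem}\label{large}
Let $M=0$.
\begin{itemize}
\item[i)] If \eqref{spec} holds, there are $C,N$, depending only on $\lambda,\Lambda,B$, such that
\[
C^{-1}(1+V)^{-N}\Gamma^\lambda\le\Gamma\le C(1+V)^N\Gamma^\Lambda
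\qquad\text{for all $t<T$ and almost all $x,y$.}
\]
If $m_0=1$, one can take $N=0$. If the spectrum of $B$ is imaginary, $C$ and $N$ depend only on $d,\lambda,\Lambda$.
\item[ii)] If \eqref{spec} fails and $\lambda<\Lambda$, there is an operator $\Lop$ for which no choice of $C^+,\lambda^+$ makes the upper bound in \eqref{old} true for all $t<T$.
\end{itemize}
\end{theorem}

Placing the examples of Theorem \ref{main} ii) in disjoint time intervals, we obtain the following consequence of the two theorems.

\begin{corollary}
Let $\lambda<\Lambda$. Every operator with $M=0$ and drift matrix $B$ satisfies $C^{-1}\Gamma^\lambda\le\Gamma\le C\Gamma^\Lambda$ for all $t<T$, with some constant $C$, if and only if $m_0=1$ and \eqref{spec} holds.
\end{corollary}

Operators of type \eqref{PDE} occur in kinetic theory and in the pricing of path-dependent options. The basic example is
\[
\tfrac12\operatorname{div}_v(AD_vu)+\langle v,D_xu\rangle+\partial_tu,\qquad (v,x)\in\R^{n}\times\R^n,
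\]
for which $Q-\ell^2=4(n-1)$. Adding the friction $-\langle v,D_vu\rangle$ gives $B$ the eigenvalues $-1$ and $0$, so Gaussian bounds may fail for large times. Adding also a harmonic force $-\langle x,D_vu\rangle$ restores them. For uniformly parabolic operators $Q-\ell^2=d-1$, and we have not found the powers $\gamma^\pm$ in the literature even in this case.

Earlier work can be grouped by the hypotheses on the coefficients.
\begin{itemize}
\item[-] \emph{Constant and H\"older coefficients.} The geometry of the model operator is described in \cite{Hor,LP}. Two-sided bounds with constants depending on H\"older norms are in \cite{Pol,DP,DM}. For constant coefficients and imaginary spectrum, Kogoj, Lanconelli and Tralli \cite{KLT} prove a doubling property of $\det\Cv$ for all times, together with a Liouville theorem.
\item[-] \emph{Measurable, uniformly parabolic coefficients.} Two-sided bounds are due to Aronson \cite{Aro}; see also \cite{Nash,FS}. Davies \cite{Dav} found the sharp constant in the upper exponent, and Norris and Stroock \cite{NS} gave bounds in terms of an energy function. For self-adjoint semigroups, Sikora \cite{Sik} proved an upper bound with the correction $(1+V)^{(d-1)/2}$, where $V$ is defined by the intrinsic distance. Our $\gamma^+$ tends to $(d-1)/2$ as $\Lambda/\lambda\to\infty$.
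\item[-] \emph{Measurable, degenerate coefficients.} Upper bounds are in \cite{PP03,LaP}, and the kinetic Harnack inequality is in \cite{GIMV}. After \cite{LPP}, Anceschi and Rebucci \cite{AR} constructed $\Gamma$ and proved \eqref{old} when the $*$-blocks vanish. For the kinetic operator, existence and upper bounds are in \cite{AIN}, unbounded lower order terms are treated in \cite{Aus}, and Dietert and Niebel \cite{DN} derive the lower bound from Nash's $G$ bound. These two-sided estimates leave $\lambda^\pm$ unspecified. Gaddy \cite{Gad} gives a large time upper bound for the friction $-\langle Av,D_vu\rangle$, which is not of the form \eqref{PDE}.
\end{itemize}

Our proofs rest on two integral inequalities. The first is a weighted $L^2$ estimate in the tradition of \cite{Aro,Dav}, to which we add a free vector field. The second tests $\log u$ against a moving density, an idea that goes back to Nash \cite{Nash} (see also \cite{FS,NS,DN}). Its cost has the form of the action of a Schr\"odinger bridge \cite{CGP}. The powers $\gamma^\pm$ arise because the extremal coefficients have one ellipticity constant along the optimal control and the other one across it. Section \ref{s3} contains the two inequalities and Section \ref{s4} the main estimates. Theorems \ref{main} and \ref{large} are proved in Sections \ref{s5} and \ref{s6}.

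\section{Preliminaries}\label{s2}

After a translation in time, it suffices to study $\Gamma(0,x;T,y)$. We first remove the drift. Put
\[
\sigma_t:=e^{-tB}\sigma,\qquad \nabla u:=\sigma_t^*Du,\qquad \nabla\cdot F:=\operatorname{div}(\sigma_tF).
\]
If $\Lop^*v=0$, then $u(t,z):=e^{t\tr B}v(t,e^{tB}z)$ solves
\begin{equation}\label{eq}
\partial_tu=\nabla\cdot\big(\tfrac12A\nabla u+au\big)+b\cdot\nabla u+cu .
\end{equation}
Here the coefficients are evaluated at $(t,e^{tB}z)$, and $(-b,-a)$ has been renamed $(a,b)$.

A \emph{weak solution} on a strip is a distributional solution with $u,\nabla u\in L^2$. Since $\nabla$ commutes with convolution in $z$, mollification shows that $u$ is continuous in $t$ with values in $L^2$. It also gives the chain rule
\begin{equation}\label{chain}
\frac d{dt}\int\beta(u)\psi=\int\beta(u)\partial_t\psi-\big(\tfrac12A\nabla u+au\big)\cdot\nabla\big(\beta'(u)\psi\big)+(b\cdot\nabla u+cu)\beta'(u)\psi .
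\end{equation}
Here $\beta(0)=0$, $\beta'$ is Lipschitz, and $\psi$ and its first derivatives are bounded (and rapidly decaying if $\beta'(0)\neq0$). The energy and Caccioppoli inequalities, uniqueness and preservation of positivity follow from \eqref{chain} as for parabolic equations. Existence for $L^2$ data follows by vanishing viscosity.

Let $P_{s,t}$ map $u(s)$ to $u(t)$. Proposition \ref{rough} shows that $P_{s,t}$ has a kernel $p(s,x;t,y)$, and the \emph{fundamental solution} of $\Lop$ is
\[
\Gamma(0,x;T,y):=e^{-T\tr B}p(0,x;T,e^{-TB}y).
\]
We do not use the continuity of $\Gamma$. For a continuous version, all our bounds hold everywhere.

For an interval $I=[s,t]$ set
\[
\G(I)=\G(s,t):=\int_I\sigma_{t'}\sigma_{t'}^*\,dt',\qquad \Delta(I)=\Delta(s,t):=\sqrt{\det\G(I)} .
\]
Assumption \ref{assB} makes $\G(I)$ positive definite \cite{LP}. Let $p^\mu(s,x;t,\cdot)$ be the Gaussian density with mean $x$ and covariance $\mu\G(s,t)$. In the new variables $\Gamma/\Gamma^\mu=p/p^\mu$ and $V=\G(0,T)^{-1}[y-x]$.

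The class of equations \eqref{eq} is invariant under translations in $z$. A linear change of variables only multiplies $\sigma_t$ on the left by a fixed matrix. Moreover $P_{t,T}^*f$, as a function of $T-t$, solves an equation of the same class with $-B$ in place of $B$, up to such a change. We refer to this as \emph{time reversal}.

We use Nazarov's form of Tur\'an's lemma \cite{Naz}. There is an absolute constant $C_0$ such that, for $f(t)=\sum_{k=1}^nc_ke^{\mu_kt}$ with complex $c_k,\mu_k$, for every interval $I$ and every set $J\subset I$ of positive measure,
\[
\sup_I|f|\le e^{|I|\max_k|\operatorname{Re}\mu_k|}\,\big(C_0|I|/|J|\big)^{n-1}\sup_J|f| .
\]

\medskip\noindent\textbf{Notation.} Let $\beta_B$ be the largest absolute value of the real part of an eigenvalue of $B$. Until the end of Section \ref{s4}, the constants in $C$, $\lesssim$, $\asymp$, $O(\cdot)$ depend only on $d,\lambda,\Lambda$ and on upper bounds for $\beta_BT$ and $M^2T$.
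\medskip

Nazarov's inequality gives
\begin{equation}\label{naz}
\sup_{t\in I}|\sigma_t^*\xi|\lesssim(|I|/|J|)^{d-1}\sup_{t\in J}|\sigma_t^*\xi|,\qquad J\subset I\subset[0,T],\quad \xi\in\R^d .
\end{equation}
This is immediate if $B$ is diagonalizable over $\mathbb C$, and follows by density in general. Now let $J$ be an interval. Then $|\sigma_t^*\xi|^2\le2\G(J)[\xi]/|J|$ on at least half of $J$. Hence, for $t\in I$,
\begin{equation}\label{doub}
\begin{gathered}
\sigma_t\sigma_t^*\lesssim|I|^{-1}\G(I),\qquad |\sigma_t^*\G(I)^{-1}\sigma_t|\lesssim|I|^{-1},\\
\G(J)\gtrsim(|J|/|I|)^{2d-1}\G(I),\qquad \Delta(J)\gtrsim(|J|/|I|)^{d^2}\Delta(I).
\end{gathered}
\end{equation}

\section{Integral inequalities}\label{s3}

\begin{lemma}[Weighted $L^2$ inequality]\label{L2}
Let $u$ be a weak solution on $[t_1,t_2]$. Let $\phi(t,z)$ be smooth, and in $z$ either affine or quadratic with positive definite Hessian. Put $q=\nabla\phi$. Let $h$ be a measurable $\R^{m_0}$-valued field, $C^1$ in $z$, with $h$, $\nabla\cdot h$ and $h\cdot q$ bounded. Suppose that
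\[
\mathcal H:=2\partial_t\phi+A[q]+A^{-1}[h+b-a]+\nabla\cdot h-2(a+b)\cdot q+2c\le k(t)
\]
with $k$ bounded. Then $\|e^\phi u(t_2)\|_2^2\le\exp\big(\int_{t_1}^{t_2}k\big)\|e^\phi u(t_1)\|_2^2$.
\end{lemma}

\begin{proof}
Take first a weight $\psi=e^{2\phi}$ which is admissible in \eqref{chain}, and $\beta(u)=u^2$. Add the identity $\int\nabla\cdot(u^2\psi h)=0$. The terms containing $\nabla u$ are $\psi$ times
\[
-A[\nabla u]+2u\nabla u\cdot(h+b-a-Aq)\le u^2A^{-1}[h+b-a-Aq].
\]
Collecting terms gives $\frac d{dt}\int u^2\psi\le\int u^2\psi\,\mathcal H$.

For $\phi$ as in the statement, put $\vartheta=(1+\eps e^{2\phi})^{-1}$. Apply the above to the admissible weight $\psi=\vartheta e^{2\phi}$ and the field $\vartheta h$. The derivatives of $\frac12\log\psi$ are $\vartheta$ times those of $\phi$, and $\nabla\vartheta=-2\vartheta(1-\vartheta)q$. By convexity, the new $\mathcal H$ is at most $k+C'(1-\vartheta)$, with $C'$ independent of $\eps$. Gronwall's lemma shows that $\|e^\phi u(t)\|_2$ is bounded if it is finite at $t_1$. The term with $C'$ then vanishes as $\eps\to0$, by dominated convergence.
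\end{proof}

\begin{lemma}[Logarithmic inequality]\label{Llog}
Let $u\ge0$ be a weak solution. Let $\rho_t$ be positive probability densities, Lipschitz in $t$ and smooth in $z$, which have Gaussian decay together with their first derivatives. Suppose that $\partial_t\rho+\nabla\cdot(\rho v)=0$, and that $v$ and $\s:=\nabla\log\rho$ grow at most linearly. Then, for every $\eps>0$,
\[
\frac d{dt}\int\rho\log\frac{u+\eps}{\sqrt\rho}\ge-\int\rho\,\big(\mathcal A+CM(|v|+|\s|+M)\big),
\qquad \mathcal A:=\tfrac12A^{-1}[v]+\tfrac18A[\s].
\]
\end{lemma}

\begin{proof}
Put $g=\nabla\log(u+\eps)$ and $(a_\eps,c_\eps)=\frac u{u+\eps}(a,c)$. By \eqref{chain} with $\beta(u)=\log(1+u/\eps)$,
\begin{align*}
\frac d{dt}\int\rho\log(u+\eps)&=\int\rho\,\Big(\tfrac12A[g]+g\cdot\big(v-\tfrac12A\s+a_\eps+b\big)-a_\eps\cdot\s+c_\eps\Big)\\
&\ge-\int\rho\,\Big(\tfrac12A^{-1}\big[v-\tfrac12A\s\big]+CM(|v|+|\s|+M)\Big).
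\end{align*}
Finally, $\frac12A^{-1}[v-\frac12A\s]=\mathcal A-\frac12v\cdot\s$ and $\int\rho\,v\cdot\s=\frac d{dt}\int\rho\log\rho$.
\end{proof}

We next prove two preliminary estimates, which will be needed only close to the poles. The first combines the version of Moser's iteration in \cite{PP04} with Davies' method \cite{Dav}. We give the proof because we need the stated dependence of the constants.

\begin{proposition}\label{rough}
The operator $P_{0,T}$ has a kernel, and $p\lesssim(1+V)^{d^2}e^{CM\sqrt{TV}}p^\Lambda$ a.e. In particular $p\lesssim p^{3\Lambda/2}$. The same holds on every subinterval of $[0,T]$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We show that, under the sole condition $M^2|I|\lesssim1$ on the lower order terms,
\begin{equation}\label{ultra}
\|P_I\|_{L^2\to L^\infty}\lesssim\Delta(I)^{-1/2}.
\end{equation}
Let $u\ge0$ be a weak solution and $n\ge1$. By \eqref{chain}, $w=u^n$ is a subsolution of an equation \eqref{eq} with $2nM$ in place of $M$. To be precise, one works with $w=\beta(u)$, where $\beta'(u)=n(\min\{u,L\}+1/L)^{n-1}$. This function satisfies $u\beta'\le n\beta$ and $0\le u\beta''\le(n-1)\beta'$, and one lets $L\to\infty$ in \eqref{gain} below.

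Let $J=[t',t'']\subset I$ with $n^2|J|\le|I|$. By the energy inequality,
\[
\partial_tw-\tfrac12\nabla\cdot\nabla w\le\nabla\cdot F+F_0,\qquad
\|F\|_{L^2(J\times\R^d)}+|J|^{1/2}\|F_0\|_{L^2(J\times\R^d)}\lesssim\|w(t')\|_2 .
\]
Let $G_{s,t}$ be the centered Gaussian density with covariance $\G(s,t)$. Then
\[
w(t)\le G_{t',t}*w(t')+\int_{t'}^t\big((\sigma_s^*DG_{s,t})*F(s)+G_{s,t}*F_0(s)\big)ds .
\]
Put $\eps=1/(4d^2)$ and $\chi=(1-2\eps)^{-1}$. By \eqref{doub},
\[
\|G_{s,t}\|_{\frac1{1-\eps}}+(t-s)^{1/2}\|\sigma_s^*DG_{s,t}\|_{\frac1{1-\eps}}\lesssim\Delta(s,t)^{-\eps}\lesssim\Big(\frac{|J|}{t-s}\Big)^{1/4}\Delta(J)^{-\eps}.
\]
Apply Young's inequality, and average over the times $t$ with $\frac12\chi^{-2}|J|\le t''-t\le\chi^{-2}|J|$. For one of these times,
\begin{equation}\label{gain}
\|w(t)\|_{2\chi}\lesssim\Delta(J)^{-\eps}\|w(t')\|_2 .
\end{equation}
Iterate with $n=\chi^k$, starting from $J=I$ and keeping $t''$ fixed. We obtain times $t_k\uparrow t''$ with
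\[
\|u(t_{k+1})\|_{2\chi^{k+1}}\le\big(C^{k+1}\Delta(I)^{-\eps}\big)^{\chi^{-k}}\|u(t_k)\|_{2\chi^k}.
\]
Since $\eps\sum_{k\ge0}\chi^{-k}=\frac12$ and $u(t_k)\to u(t'')$ in $L^2$, \eqref{ultra} follows.

\emph{Step 2.} Let $\alpha\in\R^d$, $W=\Lambda^2\G(0,T)[\alpha]$ and $P^\alpha=e^{\alpha\cdot z}Pe^{-\alpha\cdot z}$. Lemma \ref{L2} with $\phi=\alpha\cdot z$ and $h=0$ gives
\[
\|P^\alpha_{s,t}\|_{L^2\to L^2}\lesssim\exp\big(W/2\Lambda+CM\sqrt{TW}\big).
\]
Moreover $P^\alpha$ is the solution operator of an equation \eqref{eq} with $M$ replaced by $C(M+\sup_t|\sigma_t^*\alpha|)$, and $|\sigma_t^*\alpha|^2\lesssim W/T$. So \eqref{ultra} and its dual apply to $P^\alpha$ on the last and the first subinterval of length $T/(3+W)$. By \eqref{doub},
\[
\|P^\alpha_{0,T}\|_{L^1\to L^\infty}\lesssim(1+W)^{d^2}\Delta(0,T)^{-1}\exp\big(W/2\Lambda+CM\sqrt{TW}\big).
\]
The kernel therefore exists, and $e^{\alpha\cdot(y-x)}p$ obeys this bound a.e. Let $\alpha$ tend to $\Lambda^{-1}\G(0,T)^{-1}(y-x)$ within a countable dense set.
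\end{proof}

The second estimate is Nash's $G$ bound. For the kinetic operator it is due to \cite{DN}, with a different proof.

\begin{lemma}\label{Gb}
Let $0<\tau\le T$. Let $f\in L^2$ be a probability density supported in the ellipsoid $\{\G(0,\tau)^{-1}[z]\le1\}$, and $u(t)=P_{0,t}f$. Let $\rho_*$ be a Gaussian density with mean in this ellipsoid and covariance $\asymp\G(0,\tau)$. Then
\[
\int\rho_*\log u(\tau)\ge-\log\Delta(0,\tau)-C .
\]
\end{lemma}

\begin{proof}
We first control the mass. For $2t\le T$, choose coordinates in which $\G(0,2t)=\Id$. For $s\in[t/2,2t]$ we have $|\sigma_s|\lesssim t^{-1/2}$ and $u(s)\lesssim f*e^{-|\cdot|^2/C}$. On each unit cube $\mathcal Q$, the Caccioppoli inequality gives
\[
\int_t^{2t}\!\!\int_{\mathcal Q}|\nabla u|\lesssim t^{1/2}\sup_{[t/2,2t]\times3\mathcal Q}u .
\]
Summing over the cubes, $\int_t^{2t}\|\nabla u\|_1\lesssim t^{1/2}$. Summing over dyadic time intervals, and using $\|u\|_1\lesssim1$, we get
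\begin{equation}\label{mass}
\Big|\int u(t)-1\Big|=\Big|\int_0^t\!\!\int(b\cdot\nabla u+cu)\Big|\lesssim Mt^{1/2}+M^2t .
\end{equation}

Now choose coordinates in which $\G(0,\tau)=\Id$. By \eqref{mass} there is $t_1\asymp\tau$ with $t_1\le\tau/2$ and $\int u(t_1)\ge\frac12$. Since $u(t_1)\lesssim e^{-|z|^2/C}$, we have $u(t_1)\gtrsim1$ on a set $F\subset\{|z|\le C\}$ with $|F|\gtrsim1$.

Let $\rho_t$ be the convolution of $1_F/|F|$ with the centered Gaussian of covariance $\kappa\G(t_1,t)$. We take $\kappa\asymp1$ so large that $\rho_*\lesssim\rho_\tau$. The density $\rho_t$ and its second moments are bounded, so $\int\rho_t\log\rho_t=O(1)$. Here $v=-\frac\kappa2\s$, and $\frac d{dt}\int\rho\log\rho=-\frac\kappa2\int\rho|\s|^2$. Thus $\int_{t_1}^\tau\int\rho|\s|^2\lesssim1$.

Integrate Lemma \ref{Llog} over $[t',\tau]$, let $t'\downarrow t_1$, and then let $\eps\downarrow0$. This gives $\int\rho_\tau\log u(\tau)\ge-C$. Since $u(\tau)\le C_1$ with $C_1\asymp1$, we conclude that
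\[
\int\rho_*\log\frac{C_1}{u(\tau)}\lesssim\int\rho_\tau\log\frac{C_1}{u(\tau)}\lesssim1 .\qedhere
\]
\end{proof}

\section{Upper and lower bounds for fundamental solutions}\label{s4}

We translate $x$ to $0$ and fix $y$. Let $f,f^*\in L^2$ be probability densities supported in small balls around $0$ and $y$. Put $u(t)=P_{0,t}f$ and $u^*(t)=P_{t,T}^*f^*$. The number $\langle p\rangle:=\int u(t)u^*(t)\,dz$ is the average of $p(0,\cdot\,;T,\cdot)$ against $f\otimes f^*$. A bound on $\langle p\rangle$ for all such $f,f^*$ is therefore a bound on $p$ a.e. near $(0,y)$. The functions with which we compare $p$ are positive and continuous, so local bounds near every point give bounds almost everywhere.

The optimal trajectory from $0$ to $y$ and its control are
\[
\bar z_t:=\G(0,t)\eta,\qquad \bv(t):=\sigma_t^*\eta,\qquad\text{where }\eta:=\G(0,T)^{-1}y .
\]
Thus $V=\int_0^T|\bv|^2$. If $y\ne0$, the direction $\e:=\bv/|\bv|$ is defined for almost all $t$.

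Put $t_0:=T/2$ and $r(t):=\min\{t,T-t\}$. Let $\tau$ be the largest time in $]0,t_0]$ with $\int_0^\tau|\bv|^2\le1$. Let $\tau^*$ be the smallest time in $[t_0,T[$ with $\int_{\tau^*}^T|\bv|^2\le1$. By \eqref{doub}, $|\bv|^2\lesssim V/T$, so that
\begin{equation}\label{tau}
\tau\gtrsim T/(1+V),\qquad T-\tau^*\gtrsim T/(1+V).
\end{equation}
Finally let
\[
\delta(t):=\min\big\{1,\ r^{-1/2}|\bv|^{-1}+Mr^{1/2}\big\}.
\]

\begin{lemma}\label{scales}
We have
\begin{gather}
\G(0,t_0)\asymp\G(t_0,T)\asymp\G(0,T),\qquad
\big|\sigma_t^*\big(\G(0,t)^{-1}+\G(t,T)^{-1}\big)\sigma_t\big|\lesssim1/r,\label{H1}\\
\int_\tau^{\tau^*}\frac{dt}r\lesssim\log(2+V),\qquad\int_\tau^{\tau^*}\delta\,\frac{dt}r\lesssim1 .\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
All but the last estimate follow from \eqref{doub} and \eqref{tau}. By symmetry we consider only $[\tau,t_0]$, and we may assume $\tau<t_0$. Then $\sup_{[0,\tau]}|\bv|\ge\tau^{-1/2}$. Let $2^k\tau\le t_0$. By \eqref{naz}, the part of $[0,2^{k+1}\tau]$ where $|\bv|\le2^{-k/4}\tau^{-1/2}$ has relative measure $\lesssim2^{-k/4d}$. In the rest of $[2^k\tau,2^{k+1}\tau]$ we have $t^{1/2}|\bv|\ge2^{k/4}$. Sum over $k\ge0$ and use $\int Mr^{-1/2}dt\lesssim1$.
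\end{proof}

From now on $(\mu,\mu')$ is either $(\Lambda,\lambda)$ or $(\lambda,\Lambda)$, and $\theta:=\sqrt{\mu'/\mu}$. For $w\in\R^{m_0}\setminus\{0\}$, let $R_w$ be the symmetric matrix with eigenvalue $1$ on $\R w$ and eigenvalue $\theta$ on $w^\perp$. Put $R_0:=\Id$ and $A_w:=\mu R_w^2$. The next lemma says that $A_w$ is almost extremal when $w$ is large.

\begin{lemma}\label{alg}
Let $\lambda\,\Id\le A\le\Lambda\,\Id$ and $w,h\in\R^{m_0}$. Then
\begin{align}
A[w]+A^{-1}[h]&\le\mu|w|^2+A_w^{-1}[h]+C|h|^2\min\{1,|h|/|w|\}&&\text{if }\mu=\Lambda,\label{alg1}\\
A^{-1}[w]+A[h]&\le\mu^{-1}|w|^2+A_w[h]+C|h|^2\min\{1,|h|/|w|\}&&\text{if }\mu=\lambda.\label{alg2}
\end{align}
For $A=A_w$, both inequalities hold with either value of $\mu$.
\end{lemma}

\begin{proof}
The last assertion is clear, and \eqref{alg2} is \eqref{alg1} for $A^{-1}$. Inequality \eqref{alg1} is trivial unless $0<|h|\le\frac12\sqrt{\lambda\Lambda}\,|w|$. In that case write $h=h^\perp+\beta\sqrt{\lambda\Lambda}\,w$ with $h^\perp\perp w$, so that $|\beta|\le\frac12$ and $|\beta|\lesssim|h|/|w|$. With $N=\Lambda\,\Id-A\ge0$ we have
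\[
A^{-1}\le\frac{\Id}\Lambda+\frac N{\lambda\Lambda},\qquad N[h]\le\frac{N[h^\perp]}{1-\beta^2}+\lambda\Lambda\,N[w],
\]
the second inequality by convexity. Hence
\[
A[w]+A^{-1}[h]\le\Lambda|w|^2+\frac{|h|^2}\Lambda+\Big(\frac1\lambda-\frac1\Lambda\Big)(1+2\beta^2)|h^\perp|^2,
\]
which implies \eqref{alg1}.
\end{proof}

For a measurable symmetric $(m_0\times m_0)$-matrix $K(t)\asymp\Id$ we define
\[
\G_-(t):=\int_0^t\sigma_sK(s)\sigma_s^*\,ds,\quad \G_+(t):=\int_t^T\sigma_sK(s)\sigma_s^*\,ds,\quad
H_\pm:=\sigma_t^*\G_\pm^{-1}\sigma_t,\quad \J_\pm:=K^{1/2}H_\pm K^{1/2}.
\]
Then $|\J_\pm|\lesssim1/r$ and $\tr\J_\pm=\mp\frac d{dt}\log\det\G_\pm$. In particular, by \eqref{H1},
\begin{equation}\label{far}
\int_\tau^{t_0}\tr\J_++\int_{t_0}^{\tau^*}\tr\J_-\lesssim1 .
\end{equation}
The correction to the Gaussian bounds is governed by
\[
\Theta_K:=\frac14\int_\tau^{t_0}\tr(E\J_-)\,dt+\frac14\int_{t_0}^{\tau^*}\tr(E\J_+)\,dt,\qquad E:=\Id-\e\otimes\e .
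\]
Note that $\Id-R_{\bv}=(1-\theta)E$.

\begin{proposition}[Upper bound]\label{up}
Almost everywhere near $(0,y)$,
\[
p\lesssim\exp\big((1-\theta)\Theta_{\Id}+CM\sqrt{TV}\big)\,p^\mu .
\]
For $\mu=\Lambda$ this holds for every $A$. For $\mu=\lambda$ it holds for a suitable $A$ depending on $y$ and $T$.
\end{proposition}

\begin{proof}
Take $K=\Id$. On $[\tau,t_0]$ put
\[
\phi:=\frac1{2\mu}\Big(2\eta\cdot z-\G(0,t)[\eta]+\tfrac12\G(0,t)^{-1}[z-\bar z_t]\Big),\qquad
\zeta:=\sigma_t^*\G(0,t)^{-1}(z-\bar z_t).
\]
Differentiating, we find
\[
q=\nabla\phi=\frac{\bv+\zeta/2}\mu,\qquad 2\partial_t\phi+\mu|q|^2=-\frac{|\zeta|^2}{4\mu},\qquad\nabla\zeta=\J_- .
\]
Let $\phi^*$ and $q^*$ be the corresponding objects on $[t_0,\tau^*]$ for the time-reversed problem, with pole $y$. In the case $\mu=\lambda$ we choose $A=A_q$ on $[\tau,t_0]$, $A=A_{q^*}$ on $]t_0,\tau^*]$, and $A=\lambda\,\Id$ at all other times.

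In both cases $A\le\mu\,\Id$ on $[0,\tau]$, so $p\lesssim p^{3\mu/2}$ on that interval by Proposition \ref{rough}. Put $\varrho^2=\G(0,\tau)^{-1}[z]$ and recall that $\G(0,\tau)[\eta]\le1$. At time $\tau$ we then have
\[
u^2\lesssim\Delta(0,\tau)^{-2}e^{-2\varrho^2/3\mu+C\varrho},\qquad 2\phi\le\varrho^2/2\mu+C(1+\varrho).
\]
Therefore $\|e^\phi u(\tau)\|_2^2\lesssim\Delta(0,\tau)^{-1}$.

We apply Lemma \ref{L2} with
\[
h:=-\tfrac12\chi R_{\bv}\zeta,\qquad\chi:=(1+\delta Z^2)^{-1},\qquad Z:=r^{1/2}|\zeta| .
\]
The fields $h$, $\nabla\cdot h$ and $h\cdot q$ are bounded, and $1-\chi=\chi\delta Z^2$. We estimate the terms of $\mathcal H$.

First, $|A_q^{-1}-A_{\bv}^{-1}|$ and $\min\{1,|h|/|q|\}$ are both $\lesssim\min\{1,|\zeta|/|\bv|\}\le\delta(1+Z)$. Also $A_{\bv}^{-1}[h]=\chi^2|\zeta|^2/4\mu$. So \eqref{alg1} gives
\[
2\partial_t\phi+A[q]+A^{-1}[h]\le-\frac{(1-\chi^2)Z^2}{4\mu r}+C\chi^2\frac{Z^2}r\delta(1+Z)\le\frac{1-\chi}r\Big(C(1+Z)-\frac{Z^2}{4\mu}\Big).
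\]
Next, $|\J_-|\lesssim1/r$ gives $|\nabla\chi|\lesssim\chi^2\delta|\zeta|$, and hence
\[
\nabla\cdot h\le-\tfrac12\tr(R_{\bv}\J_-)+C(1-\chi)/r .
\]
The lower order terms contribute at most $CM(|\bv|+|\zeta|+M)$, and
\[
M|\zeta|\lesssim\frac{\delta Z}r\le\frac{\delta+2(1-\chi)Z}r .
\]
The expression $C(1+Z)-Z^2/4\mu$ is positive only for $Z\lesssim1$, and there $1-\chi\lesssim\delta$. Altogether,
\[
\mathcal H\le-\tfrac12\tr(R_{\bv}\J_-)+C\delta/r+CM(|\bv|+M).
\]
Now use \eqref{H2}, the bound $\int|\bv|\le\sqrt{TV}$, and the identity $\frac12\int_\tau^{t_0}\tr\J_-=\log\big(\Delta(0,t_0)/\Delta(0,\tau)\big)$. We obtain
\[
\|e^\phi u(t_0)\|_2^2\lesssim\Delta(0,T)^{-1}\exp\Big(\frac{1-\theta}2\int_\tau^{t_0}\tr(E\J_-)+CM\sqrt{TV}\Big).
\]
The symmetric estimate holds for $e^{\phi^*}u^*(t_0)$. At time $t_0$,
\[
\phi+\phi^*\ge\frac1{2\mu}\Big(2\eta\cdot z-\G(0,t_0)[\eta]+2\eta\cdot(y-z)-\G(t_0,T)[\eta]\Big)=\frac V{2\mu}.
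\]
Thus $\langle p\rangle\le e^{-V/2\mu}\|e^\phi u(t_0)\|_2\|e^{\phi^*}u^*(t_0)\|_2$, and the claim follows.
\end{proof}

For the lower bound we use the Gaussian bridge from $0$ to $y$ whose fluctuations have diffusion matrix $K$. Let $\rho_t$ be the Gaussian density with mean $\bar z_t$ and covariance $S:=(\G_-^{-1}+\G_+^{-1})^{-1}$. Put $g_\pm:=\sigma_t^*\G_\pm^{-1}(z-\bar z_t)$. Differentiating $S^{-1}$, one checks that $\partial_t\rho+\nabla\cdot(\rho v)=0$ with
\begin{equation}\label{bridge}
v=\bv+\tfrac12K(g_--g_+),\qquad\s=\nabla\log\rho=-(g_-+g_+).
\end{equation}
Under $\rho_t$ the vectors $g_\pm$ are centered and jointly Gaussian. Since $S=\G_-(\G_-+\G_+)^{-1}\G_+$,
\begin{equation}\label{cov}
\operatorname{Cov}(g_\pm)=H_\pm-H_0,\qquad\operatorname{Cov}(g_-,g_+)=H_0:=\sigma_t^*(\G_-+\G_+)^{-1}\sigma_t .
\end{equation}
Let $0<t_1\le t_2<T$. Jensen's inequality gives $\log\langle p\rangle\ge\int\rho\log(uu^*/\rho)$ at time $t_2$. Combining this with Lemma \ref{Llog}, we get
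\begin{equation}\label{master}
\log\langle p\rangle\ge\int\rho\log\frac u{\sqrt\rho}\bigg|_{t_1}+\int\rho\log\frac{u^*}{\sqrt\rho}\bigg|_{t_2}
-\int_{t_1}^{t_2}\!\!\int\rho\,\big(\mathcal A+CM(|v|+|\s|+M)\big).
\end{equation}
We may let $\eps\downarrow0$ here because $u$ is bounded for $t\ge t_1$.

\begin{proposition}[Lower bound]\label{low}
Let $K=\mu R_{\bv}$. Almost everywhere near $(0,y)$,
\[
p\gtrsim\exp\big((1-\theta)\Theta_K-CM\sqrt{TV}\big)\,p^\mu .
\]
For $\mu=\lambda$ this holds for every $A$. For $\mu=\Lambda$ it holds for $A=A_v$, with $v$ as in \eqref{bridge}.
\end{proposition}

\begin{proof}
Use \eqref{master} with $t_1=\tau$ and $t_2=\tau^*$. By \eqref{H1}, $S(\tau)\asymp\G(0,\tau)$. Also $\G(0,\tau)^{-1}[\bar z_\tau]\le1$. So Lemma \ref{Gb} applies to $\rho_\tau$ and, after time reversal, to $\rho_{\tau^*}$. The sum of the two boundary terms is thus at least
\[
-\tfrac12\log\Delta(0,\tau)-\tfrac12\log\Delta(\tau^*,T)-C
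=-\log\Delta(0,T)+\frac14\int_\tau^{\tau^*}\tr(\J_-+\J_+)+O(1).
\]
By \eqref{alg2} with $w=v$ and $h=\s/2$,
\[
\mathcal A\le\frac{|v|^2}{2\mu}+\frac18A_{\bv}[\s]+C|\s|^2\min\Big\{1,\frac{|\s|+|v-\bv|}{|\bv|}\Big\}.
\]
By \eqref{cov}, the centered Gaussian vectors $\s$ and $g_--g_+$ have covariance at most $H_-+H_+$, which is $O(1/r)$. Moreover $K^2/\mu=A_{\bv}=K^{1/2}R_{\bv}K^{1/2}$. Therefore
\[
\int\rho\,\mathcal A\le\frac{|\bv|^2}{2\mu}+\frac14\tr\big(R_{\bv}(\J_-+\J_+)\big)+C\frac\delta r .
\]
The lower order terms in \eqref{master} contribute at most $CM\sqrt{TV}+C$. By \eqref{H2},
\[
\log\langle p\rangle\ge-\log\Delta(0,T)-\frac V{2\mu}+\frac{1-\theta}4\int_\tau^{\tau^*}\tr\big(E(\J_-+\J_+)\big)-CM\sqrt{TV}-C .
\]
We conclude by \eqref{far}.
\end{proof}

\section{The optimal powers}\label{s5}

In this section $T\le T_0$, and constants may also depend on $B$ and $T_0$. Let $U_0=\R^{m_0}$, let $U_j$ be the range of $(B_j\cdots B_1)^*$ for $1\le j\le\nu$, and let $U_{\nu+1}=\{0\}$. These spaces decrease with $j$, and $\dim U_j=m_j$ for $j\le\nu$. In particular $U_j=\R^{m_0}$ exactly when $j<\ell$. They do not change when $B$ is replaced by $-B$.

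\begin{lemma}\label{gram}
Let $y\ne0$, and let $K=\Id$ or $K=\mu R_{\bv}$. Let $\Pi_j(t)$ be the orthogonal projection onto $K(t)^{1/2}U_j$. Then
\[
\int_0^{T}\Big|\,t\J_-(t)-\sum_{j=0}^\nu(2j+1)\Pi_j(t)\Big|\,\frac{dt}t\lesssim1 .
\]
\end{lemma}

\begin{proof}
For a unit vector $w\in\R^{m_0}$,
\begin{equation}\label{sup}
t\J_-(t)[w]=\sup_{\xi\ne0}\frac{\langle K(t)^{1/2}\sigma_t^*\xi,w\rangle^2}{\int_0^1K(st)[\sigma_{st}^*\xi]\,ds}.
\end{equation}
The $j$-th block of $B^k\sigma$ vanishes for $k<j$ and equals $B_j\cdots B_1$ for $k=j$. Write the $j$-th block of $\xi$ as $j!(-t)^{-j}\xi'_j$. Then, uniformly in $s\in[0,1]$,
\[
\sigma_{st}^*\xi=\sum_{j=0}^\nu s^j(B_j\cdots B_1)^*\xi_j'+O(t)|\xi'| .
\]
The maps $(B_j\cdots B_1)^*$ are injective, so the norm of this polynomial in $L^2(0,1)$ is $\asymp|\xi'|$.

Put $\omega(t)=\int_0^1|K(st)-K(t)|\,ds$. Up to an error $O(t+\omega(t))$, the right side of \eqref{sup} is the supremum of $\langle P(1),w\rangle^2/\int_0^1|P|^2$ over the polynomials $P(s)=\sum_js^jw_j$ with $w_j\in K(t)^{1/2}U_j$. (If $t+\omega(t)$ is not small, this holds because both quantities are bounded.) The spaces $K(t)^{1/2}U_j$ are nested, so we may replace $s^j$ by the orthonormal Legendre polynomials $L_j$ on $[0,1]$. Since $L_j(1)^2=2j+1$, the supremum equals $\sum_j(2j+1)|\Pi_jw|^2$.

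It remains to bound $\int_0^T\omega(t)\,dt/t$ when $K=\mu R_{\bv}$. For each unit vector $n\in\R^{m_0}$, the function $n\cdot\bv$ solves the linear differential equation of order $d$ associated with the characteristic polynomial of $-B$. By Rolle's theorem, a nonzero solution has at most $d-1$ zeros in any sufficiently short interval. So it has at most $N_0=N_0(B,T_0)$ zeros in $[0,T]$. For $n$ uniformly distributed on the sphere, the angle between $\e(t)$ and $\e(st)$ is $\pi$ times the probability that $n\cdot\bv(t)$ and $n\cdot\bv(st)$ have opposite signs. This event requires a zero in $[st,t]$. Hence
\[
\int_0^T|K(st)-K(t)|\,\frac{dt}t\lesssim N_0\log\frac1s,
\]
and the right side is integrable over $0<s<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Pi_j=\Id$ for $j<\ell$ and $\sum_{j<\ell}(2j+1)=\ell^2$,
\begin{equation}\label{trace}
\tr\Big(E\sum_j(2j+1)\Pi_j\Big)=Q-\ell^2-\sum_{j\ge\ell}(2j+1)|\Pi_j\e|^2 .
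\end{equation}
Lemma \ref{gram}, its time reversal and \eqref{tau} give
\[
\Theta_K\le\frac{Q-\ell^2}4\Big(\log\frac T\tau+\log\frac T{T-\tau^*}\Big)+C\le\frac{Q-\ell^2}2\log(1+V)+C
\]
for both choices of $K$. Part i) follows from Proposition \ref{up} with $\mu=\Lambda$ and Proposition \ref{low} with $\mu=\lambda$.

For part ii), fix a unit vector $w_0\perp U_\ell$ in $\R^{m_0}$. We look for a bounded $\eta_0$ whose control $\bv_0(t)=\sigma_t^*\eta_0$ satisfies $\bv_0(0)=w_0$ and $\bv_0(T)\perp U_\ell$. If $U_\ell=\{0\}$, take $\eta_0=\sigma w_0$. Otherwise take $\eta_0=(w_0,\xi,0,\dots,0)$ with $\xi\in\R^{m_1}$, so that
\[
\bv_0(T)=w_0+O(T)-T\big(B_1^*+O(T)\big)\xi .
\]
As $U_\ell\subset U_1$, for small $T$ we can cancel the component of this vector in $U_\ell$ by a choice of $\xi=O(1)$.

For small $T$ we have $|\bv_0|\asymp1$ and $|\bv_0'|\lesssim1$ on $[0,T]$. Let $\eta$ be the positive multiple of $\eta_0$ for which $V=V_0$. Then $\tau\asymp T-\tau^*\asymp T/V$. The component of $\e(t)$ in $U_\ell$ is $O(r(t))$. Since $\e$ is an eigenvector of $K$, it follows that $|\Pi_j\e|\lesssim r$ for $j\ge\ell$. Lemma \ref{gram} and \eqref{trace} now give
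\[
\Theta_K=\frac{Q-\ell^2}2\log V+O(1)
\]
for both choices of $K$. Take $M=0$. Proposition \ref{up} with $\mu=\lambda$ provides $\Gamma_1$, and Proposition \ref{low} with $\mu=\Lambda$ provides $\Gamma_2$.
\end{proof}

\begin{remark}
The exponential factors in \eqref{new} cannot be omitted either. If $A=\mu\,\Id$, $a=0$, $c=0$ and $b$ is constant in \eqref{PDE}, then $\log(\Gamma/\Gamma^\mu)=\mu^{-1}\int_0^Tb\cdot\bv+O(M^2T)$. For the control used above and $b=\pm Mw_0$, the integral has size $\pm M\sqrt{TV}$.
\end{remark}

\section{Large times}\label{s6}

In this section $M=0$.

\begin{proof}[Proof of Theorem \ref{large} i)]
Suppose first that the spectrum is imaginary. Then $\beta_B=0$, so the constants of Sections \ref{s3} and \ref{s4} depend only on $d,\lambda,\Lambda$, whatever the value of $T$. By \eqref{H2},
\begin{equation}\label{crude}
0\le\Theta_K\lesssim\log(2+V),\qquad\text{and}\quad\Theta_K=0\ \text{ if }m_0=1 .
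\end{equation}
Propositions \ref{up} and \ref{low} give the claim.

By time reversal, it remains to treat the case in which all real parts are negative. Constants may now depend on $B$, but not on $T$. The matrix $e^{tB}$ decays exponentially and $\Cv(t)$ increases to a finite limit.

\emph{Step 1: $\Gamma^{\lambda/2}\lesssim\Gamma\lesssim\Gamma^{3\Lambda/2}$ for all times.} Let $L$ be a large constant. By Theorem \ref{main} we may assume $T\ge L+1$. Divide $[0,T-L]$ into $n$ equal steps of length $h\in[1,2]$. By \eqref{mass}, the kernels $\Gamma$ on these steps are transition densities. Let $X_0=x,X_1,\dots,X_n$ be the associated Markov chain.

By Proposition \ref{rough}, the increments $\xi_k=X_k-e^{hB}X_{k-1}$ satisfy $\mathbb E\,e^{|\xi_k|^2/C}\le C$. Put
\[
Y:=X_n-e^{(T-L)B}x=\sum_{k=1}^ne^{(n-k)hB}\xi_k .
\]
Since $\sum_k|e^{khB}|\lesssim1$, convexity gives $\mathbb E\,e^{|Y|^2/C_1}\le C_1$, with $C_1$ independent of $L$ and $T$.

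Given $\eps\in\,]0,1[$, choose $L$ so large that $\Cv(T)\le(1+\eps)\Cv(L)$ and $\Cv(L)^{-1}[e^{LB}Y]\le\eps^2|Y|^2$. Then
\[
(1-\eps)V-\eps|Y|^2\le V(T-L,X_n;T,y)\le(1+\eps)^2V+2\eps|Y|^2 .
\]
We have $\Gamma(0,x;T,y)=\mathbb E\,\Gamma(T-L,X_n;T,y)$. On the last interval $\Gamma^{3\lambda/4}\lesssim\Gamma\lesssim\Gamma^{5\Lambda/4}$, by Theorem \ref{main}. Also $\det\Cv(T)\asymp1$. For small $\eps$, taking expectations proves Step 1.

\emph{Step 2.} Let $T\ge3$, and redefine $t_0:=T-1$ and $r(t):=\min\{t,T-t,1\}$. For $M=0$, the proofs of Propositions \ref{up} and \ref{low} use the structure of $\sigma_t$ only through three facts: Lemma \ref{scales}, the bound $p\lesssim p^{3\Lambda/2}$ on $[0,\tau]$ and $[\tau^*,T]$, and the conclusion of Lemma \ref{Gb} on these two intervals. The last two follow from Step 1. We check Lemma \ref{scales}.

For $t\ge1$, both $\G(0,t)=e^{-tB}\Cv(t)e^{-tB^*}$ and $\G(t-1,t)=e^{-tB}\Cv(1)e^{-tB^*}$ are comparable to $e^{-tB}e^{-tB^*}$. Together with \eqref{doub} on intervals of length $r$, this gives \eqref{H1}.

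The parts of the integrals \eqref{H2} in $[0,1]$ and $[T-1,T]$ are estimated as before, using \eqref{naz} on intervals of length at most $2$. If $\tau<t_0$ and $\max\{\tau,1\}\le t\le t_0$, then for some $\kappa=\kappa(B)>0$,
\[
1=\G(0,\tau)[\eta]\lesssim|e^{-\tau B^*}\eta|^2\lesssim e^{-\kappa(t-\tau)}|e^{-tB^*}\eta|^2\lesssim e^{-\kappa(t-\tau)}\int_{t-1}^t|\bv|^2 .
\]
Hence $t_0-\tau\lesssim\log(2+V)$. Moreover, by \eqref{naz}, $|\bv|\ge e^{\kappa(t-\tau)/4}$ on $[t-1,t]$ outside a set of measure $\lesssim e^{-\kappa(t-\tau)/4d}$. Summing over unit intervals proves \eqref{H2}. So \eqref{crude} and the two propositions hold with constants independent of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large} ii)]
After time reversal if necessary, $B$ has an eigenvalue with negative real part and one with nonnegative real part. It suffices to show that, for each $\mu>0$, a choice of $T$ and $A$ makes $p/p^\mu$ arbitrarily large on a set of positive measure. Countably many such examples, placed in disjoint time intervals, give the required operator.

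Let $\kappa=(\lambda+\Lambda)/2$ and $\eps_0=(\Lambda-\lambda)/12$. Consider the bridge \eqref{bridge} with $K=\kappa\,\Id$, and put
\[
w:=v+\tfrac\kappa2\s=\bv-\kappa g_+,\qquad\Omega:=\{(t,z):1\le t\le T-1,\ |w|<\eps_0|\s|\}.
\]
Let $A=\kappa\,\Id$ outside $\Omega$. In $\Omega$ let
\[
A=\kappa\,\Id-\frac2{|\s|^2}\Big(w\otimes\s+\s\otimes w-\frac{w\cdot\s}{|\s|^2}\,\s\otimes\s\Big).
\]
Then $\lambda\,\Id\le A\le\Lambda\,\Id$, and $v+\frac12A\s=0$ in $\Omega$. Since $\mathcal A=\frac12A^{-1}[v+\frac12A\s]-\frac12v\cdot\s$, replacing $\kappa\,\Id$ by $A$ lowers $\mathcal A$ by $|w|^2/2\kappa$ in $\Omega$. It does not change $u(1)$ or $u^*(T-1)$.

For the constant matrix $\kappa\,\Id$ and Dirac masses $f,f^*$, \eqref{master} is an equality. Indeed, in that case $\rho$ is proportional to $uu^*$ and $\nabla\log u=-\kappa^{-1}(v-\frac\kappa2\s)$. Taking $t_1=1$, $t_2=T-1$ and sufficiently concentrated $f,f^*$, we deduce that
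\begin{equation}\label{boost}
\log\frac p{p^\kappa}\ge\frac1{2\kappa}\iint_\Omega\rho\,|w|^2-1\qquad\text{a.e. near }(0,y).
\end{equation}

We now let $T\to\infty$. Let $\tilde\Cv$ be the matrix $\Cv$ associated with $-B$. Then
\[
\kappa H_-=\sigma^*\Cv(t)^{-1}\sigma,\qquad\kappa H_+=\sigma^*\tilde\Cv(T-t)^{-1}\sigma .
\]
So $H_-$ and $H_+$ decrease to limits $H^\infty_-$ and $H^\infty_+$ as $t\to\infty$ and $T-t\to\infty$, respectively. Also $\kappa\int_0^T\tr H_0=d$. By \eqref{cov}, uniformly for $t$ outside a set of measure $o(T)$, the law of $(g_-,g_+)$ under $\rho_t$ converges to that of two \emph{independent} centered Gaussian vectors $G_-,G_+$ with covariances $H_-^\infty,H_+^\infty$.

Let $\xi\in\mathbb C^d$ be an eigenvector of $B^*$ whose eigenvalue has real part $-\beta<0$. Then $\sigma^*\xi\neq0$, because $\Cv(t)$ is positive definite, and $\Cv(t)[\xi]\le|\sigma^*\xi|^2/2\beta$. The Cauchy--Schwarz inequality gives
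\[
|\sigma^*\xi|^4\le\Cv(t)[\xi]\;\Cv(t)^{-1}[\sigma\sigma^*\xi]\le\frac{\kappa|H_-|}{2\beta}\,|\sigma^*\xi|^4 .
\]
Thus $H_-^\infty\ne0$. In the same way, $H_+^\infty\neq0$ if $B$ has an eigenvalue with positive real part.

\emph{Case $H_+^\infty\ne0$.} Take $y=0$, so that $\bv=0$ and $V=0$. By lower semicontinuity,
\[
\liminf_{T\to\infty}\frac1T\iint_\Omega\rho\,|w|^2\ge\kappa^2\,\mathbb E\Big[|G_+|^2\,1_{\{\kappa|G_+|<\eps_0|G_-+G_+|\}}\Big]>0 .
\]
By \eqref{boost}, $p/p^\mu$ grows exponentially in $T$.

\emph{Case $H_+^\infty=0$.} Then $B$ has no eigenvalue with positive real part, so it has an imaginary one. Let $\eta\neq0$ be the real part of a corresponding eigenvector of $B^*$, and $y=\G(0,T)\eta$. The control $\bv$ is periodic and not identically zero, so $V/T$ has a positive limit. Normalize $\eta$ so that $\sup|\bv|=\eps$. Since $G_+=0$,
\[
\iint_\Omega\rho\,|w|^2\ge V\,\mathbb P\big(\eps_0|G_-|>2\eps\big)-o(T).
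\]
By \eqref{boost},
\[
\log\frac p{p^\mu}\ge V\Big(\frac1{2\mu}-\frac{\mathbb P(\eps_0|G_-|\le2\eps)}{2\kappa}\Big)-o(T).
\]
Since $H_-^\infty\neq0$, the bracket is positive for small $\eps$. Hence $p/p^\mu$ again grows exponentially in $T$.
\end{proof}

\begin{remark}
If the $*$-blocks of $B$ vanish and $M=0$, the ratio $\Gamma/\Gamma^\mu$ and the cost $V$ are invariant under the dilations of \cite{LP}. Theorem \ref{main} then holds for all $t<T$, with the same powers $\gamma^\pm$. For the other matrices satisfying \eqref{spec} with $m_0\ge2$, we have not determined the best $N$ in Theorem \ref{large}.
\end{remark}

\end{document}
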